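# Dynamics inside typical Fock-space fragments: From weak disorder to a pinned insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** At infinite interaction the disordered $t$–$V$ chain splits into blocks labelled by a frozen spin pattern and a number of movers. Earlier work found localization at any disorder strength only in blocks with one mover, and reported a diffusive phase at finite mover density. We prove that in almost every block with a finite density of movers, arbitrarily weak disorder pins the pattern at every finite temperature of the block. Typical letters of the pattern remain within a distance of fixed positions that grows with neither system size nor time, and long-wavelength charge profiles do not relax. The block is chosen independently of the disorder. For smooth field distributions the result holds at every intermediate mover density. For the box distribution we obtain a power-law bound, on average over the chemical potential of the movers. Infinite temperature is not covered.

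## I. Introduction

Disorder can prevent an interacting quantum system from reaching equilibrium, a phenomenon known as many-body localization (MBL) [1]. Existing proofs at finite energy density need strong disorder or weak links, and usually an assumption on level statistics [2]. Other rigorous results concern fixed energy intervals above the ground state [3]. At weak disorder and finite temperature one ordinarily expects diffusion.

Kinetic constraints offer a second route to nonergodicity, by splitting the Fock space into exponentially many blocks [4]. De Tomasi, Hetterich, Sala and Pollmann [5] combined the two mechanisms in the strongly coupled $t$–$V$ chain. They mapped the blocks with one mobile defect, or *mover*, to an Anderson model, and concluded that any disorder localizes them. For the largest blocks, which have a finite density of movers, their numerics indicated an MBL transition with a diffusive phase below it. Similar transitions were later reported in another fragmented chain [6]. The clean model, now called the folded XXZ chain, is integrable [7]. Its pattern-preserving perturbations show subdiffusive relaxation at high temperature [8].

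In this work we extend charge localization at arbitrarily weak disorder from one mover to a finite density of movers. It holds in almost every block and at every finite temperature, without assumptions on the spectrum. We fix the block before drawing the fields and use the Gibbs state of that single block. The pattern therefore carries no information about the disorder.

A Fock state of a block aligns the pattern with the random potential, and such alignments are expected to behave like directed polymers [9]. Our proof is of Imry–Ma type [10]. Thermal charge fluctuations force the charges to follow the local averages of the field. However, a monotone alignment is nearly straight at most scales, and straight alignments are too few to follow these averages. We borrow integration by parts in the disorder from polymer theory [11]. Straightness at most scales is the principle of quantitative differentiation, recently used for edit distance in Ref. [12]. The closest polymer result is the localization of the solvable continuum polymer [13]. Our model is quantum and non-integrable, and its polymer environment is strongly correlated.

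Section II introduces the model and Sec. III describes its typical blocks. Section IV states the two theorems, proves the first, and derives the dynamical consequences. The Appendix treats the statistics of patterns and the box distribution.

## II. Model

We consider spinless fermions on a ring of even length $L$, with
$$
H=H_0+W\sum_x\mu_x\hat n_x,\qquad 
H_0=-t\sum_x\big[1-(\hat n_{x+2}-\hat n_{x-1})^2\big]\big(\hat c^\dagger_{x+1}\hat c_x+\text{h.c.}\big). \tag{1}
$$
Here $t,W>0$, and the fields $\mu_x$ are independent and identically distributed. The allowed moves are $0100\leftrightarrow0010$ and $1011\leftrightarrow1101$.

Following Refs. [5,14], assign to bond $x$ the value $s_x=\hat n_x+\hat n_{x+1}-1$. We call a bond with $s_x=\pm1$ a *letter*. Each move shifts one letter across two empty bonds. The cyclic sequence of letters $\sigma=(\sigma_1,\dots,\sigma_K)$, called the *pattern*, is thus conserved.

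Letters $j-1$ and $j$ are separated by $2m_j$ empty bonds if they are equal, and by $2m_j+1$ otherwise. The number of movers is $M=\sum_jm_j$. If the pattern has $2D$ cyclic sign changes, then
$$L=K+2D+2M .$$
For an aperiodic pattern, each letter has a well-defined position $x_j$ in every Fock state. A block consists of all states $(x_K;m_1,\dots,m_K)$ with given $\sigma$, $M$ and parity of $x_K$. The band studied in Ref. [5] has $L/2$ particles and $L/4$ occupied neighbouring pairs. This means
$$K=L/2,\qquad \textstyle\sum_j\sigma_j=0,\qquad D+M=L/4 .$$
We call it the *central band*.

Let $\rho=e^{-\beta H}/Z$ be the Gibbs state of one block, with $\beta\neq0$ of either sign. We write $\langle\cdot\rangle$ for its expectation and $\mathbb E$ for the disorder average. Measure all occupations in two independent copies of $\rho$ with the same fields, obtaining positions $x_j$ and $x_j'$. Our main quantity is
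$$
\mathcal P(r)=\frac1K\sum_{j=1}^K\mathbb E\,\mathrm{Prob}\big(\mathrm{dist}(x_j,x'_j)\ge r\big). \tag{2}
$$
It is nonincreasing in $r$. If $W=0$ or $\beta=0$, translation invariance gives $\mathcal P(r)=1-O(r/L)$, so the pattern slides freely around the ring.

## III. Typical blocks of the Fock space

The central band contains
$$
\frac LD\binom{K/2-1}{D-1}^2\binom{K+M-1}{M}
$$
Fock states with $M$ movers. This number is sharply peaked at $M=L/6$. The largest blocks have $M=L/4-1$ and a pattern with only two domains, and they hold an exponentially small fraction of the band. In a typical block the partial sums of the pattern resemble a random walk. We now make this precise.

Extend $\sigma$ periodically, and write $S(J)=\sum_{j\in J}\sigma_j$ for an interval $J$ of labels. Take integers $A\ge4$ and $g\ge1$, put $b=Ag$, and let $n$ be a multiple of $A$. We always require
$$Ab\le K^{1/10},\qquad K/2\le nb\le K^2. \tag{3}$$
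A *coarse path* is a nondecreasing integer sequence $\gamma(0),\dots,\gamma(n)$ in $[0,2K]$ with two properties:

- At multiples of $A$ it takes values in $g\mathbb Z$, with increments at most $Ab$.
- In between it is the linear interpolation, rounded down.

There are at most $(2K+1)(A^2+1)^{n/A}$ coarse paths. Their set $\mathcal G$ therefore satisfies
$$\log|\mathcal G|\le Cn\,(\log A)/A. \tag{4}$$
For $\gamma\in\mathcal G$, let $I_i^\gamma=(\gamma(i-1),\gamma(i)]$, an interval of length at most $b$. Let $Q^\gamma\in\mathbb R^n$ have components $S(I_i^\gamma)$.

We call $\sigma$ *regular* if it is aperiodic and has the following properties, with a fixed constant $C_1$.

**(R1)** For every $h\le K^{1/10}$ and every family of disjoint intervals $J\subset(0,2K]$ of length at most $h$,
$$\sum_JS(J)^4\le C_1Kh.$$

**(R2)** For all parameters obeying (3) and all $\gamma,\gamma'\in\mathcal G$, with labels read modulo $K$,
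$$\sum_i|I_i^\gamma\,\triangle\, I_i^{\gamma'}|\le C_1|Q^\gamma-Q^{\gamma'}|^2+C_1nb\,(\log A)/A.$$

Property (R1) says that a small displacement changes charges little. Property (R2) says that a large displacement changes them appreciably.

**Lemma 1.** Given $\delta>0$, there is a $C_1$ such that the following hold for large $K$.

(a) A stationary Markov chain of $K$ signs with flip probability $q\in[4\delta,1-4\delta]$ is regular with probability at least $1-e^{-K^{2/5}}$.

(b) Let $\delta L\le M\le(\frac14-\delta)L$. Among the blocks of the central band with $M$ movers, all but a fraction $e^{-L^{1/3}}$ have a regular pattern. The same holds if blocks are weighted by their dimension.

The proof is in Appendix A. Below, $C$ and $c$ denote positive constants that depend only on $\delta$ and on an upper bound for $L/K$, unless stated otherwise.

## IV. Pinning at a finite density of movers

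We call the field distribution *smooth* if it has an absolutely continuous density $p$ on $\mathbb R$ with
$$F=\big(\mathbb E|p'(\mu)/p(\mu)|^4\big)^{1/4}<\infty .$$
Examples are the Gaussian, and the box with its edges smoothly rounded on an arbitrarily small scale.

**Theorem 1.** Let the fields be smooth, let $L$ be large, and let $\delta L\le M\le(\frac14-\delta)L$. For all but a fraction $e^{-L^{1/3}}$ of the blocks of the central band with $M$ movers,
$$
\mathcal P(r)\le \frac{C\Lambda}{(\log r)^{1/30}},\qquad \Lambda=1+\frac{F\,(t+1/|\beta|)}{W}, \tag{5}
$$
for all $2\le r\le L$, all $W>0$ and all $\beta\ne0$. The exceptional blocks do not depend on the fields or on these parameters.

The bound remains true if $H_0$ is replaced by any field-independent Hermitian operator on the block such that $\|[N_B,[H_0,N_B]]\|\le2t$, where $N_B$ is the particle number in an arbitrary interval $B$.

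The last statement allows, for instance, arbitrary additional density interactions.

The sharp box used in Ref. [5] is not smooth. To treat it we let the density of movers be set by a chemical potential $\nu<0$. Given $\sigma$, let $M(\nu)$ be the smallest maximizer of $\mathbb E\log Z(\sigma,M)+\nu M$. The ring then has length $K+2D+2M(\nu)$.

**Theorem 2.** Let $H$ be given by (1), with $\mu_x$ uniform on $[-1,1]$. Fix $W>0$, $\beta\ne0$, $q\in(0,1)$ and a compact interval $\mathcal J\subset(-\infty,0)$. Let $K$ be a large power of two, and draw $\sigma$ from the Markov chain with flip probability $q$. Then $cK\le M(\nu)\le CK$ on $\mathcal J$, and the blocks $(\sigma,M(\nu))$ satisfy
$$
\int_{\mathcal J}d\nu\;\mathbb E_\sigma\,\mathcal P(r)\le Cr^{-\kappa},\qquad 2\le r\le K. \tag{6}
$$
Here $\kappa>0$ is an absolute constant, and $c,C$ do not depend on $K$ or $r$. Periodic patterns, which are exponentially rare, are discarded.

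Both theorems rest on the estimates of Sec. IV A. We prove Theorem 1 in Sec. IV B and Theorem 2 in Appendix B.

### A. Charge fluctuations

Fix a regular pattern and parameters $A,g$ with $Ab\le K^{1/10}$. Put $n=A\lfloor L/Ab\rfloor$. Divide the first $nb$ sites into *cells* $B_1,\dots,B_n$ of $b$ sites, and group these into *supercells* of $A$ cells. The cell charges are
$$Q_i=2\sum_{x\in B_i}\hat n_x-b .$$

For a Fock state, let $k(0)\in[0,K)$ be the label, modulo $K$, of the last letter before bond 1. Let $k(i)$ be $k(0)$ plus the number of letters on bonds $1,\dots,ib$. The letters in cell $i$ then have labels $I_i=(k(i-1),k(i)]$. Summing $s_x$ over the cell gives
$$|Q_i-S(I_i)|\le1. \tag{7}$$

A supercell is *rough* if, at some cell boundary, $k$ differs by more than $g$ from the linear interpolation of its values at the two ends. Let $\theta$ be the thermal and disorder average of the fraction of rough supercells, and set
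$$\eta=\theta+1/A .$$

**Lemma 2.** For any distribution of the fields, the following hold.

(a) Let $\mathbb E\varphi(\mu)=0$ and $G_i=\sum_{x\in B_i}\varphi(\mu_x)$. Then
$$\big|\mathbb E\langle G\cdot Q\rangle\big|\le C\|\varphi\|_4\,L\,\eta^{1/5}. \tag{8}$$

(b) With $\mathrm{Var}$ the thermal variance,
$$\mathcal P(b)\le C\eta^{1/2}+\frac CL\,\mathbb E\sum_i\mathrm{Var}\,Q_i. \tag{9}$$

*Proof.* Assign to each Fock state the coarse path $\gamma$ obtained by rounding $k$ down to $g\mathbb Z$ at the ends of supercells.

In a supercell that is not rough, $|k-\gamma|\le3g$. There, each of $I_i\setminus I_i^\gamma$ and $I_i^\gamma\setminus I_i$ consists of at most two intervals of length at most $3g$. Within each of these two families, intervals from different cells are disjoint. By (R1) and the Cauchy–Schwarz inequality, these cells contribute at most $C\sqrt{nKg}\le CLA^{-1/2}$ to $\sum_i[S(I_i)-S(I_i^\gamma)]^2$.

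If there are $n'$ cells in rough supercells, they contribute at most $C\sqrt{n'Kb}$, by (R1) with $h=b$. Using (7) and Jensen's inequality, we obtain
$$
\mathbb E\langle|Q-Q^\gamma|^2\rangle\le CL\eta^{1/2},\qquad 
\mathbb E\Big\langle\sum_i|I_i\triangle I_i^\gamma|\Big\rangle\le CL\eta. \tag{10}
$$
Property (R1) also gives $|Q^\gamma|^2\le CL$ for every $\gamma\in\mathcal G$.

(a) Normalize $\|\varphi\|_4=1$. The $G_i$ are independent and centred, with $\mathbb EG_i^2\le b$ and $\mathbb EG_i^4\le4b^2$. By (10), replacing $Q$ by $Q^\gamma$ changes $\mathbb E\langle G\cdot Q\rangle$ by at most $CL\eta^{1/4}$.

Write $G=G'+G''$, where $G'_i$ is $G_i\mathbf 1(|G_i|\le A^{1/4}\sqrt b)$ minus its mean. Then $\mathbb E|G''|^2\le4LA^{-1/2}$, so $G''$ contributes at most $CLA^{-1/4}$.

The vectors $Q^\gamma$, $\gamma\in\mathcal G$, do not depend on the fields. This is where we use that the block is fixed in advance. Hoeffding's inequality and (4) give
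$$
\mathbb E\max_{\gamma\in\mathcal G}|G'\cdot Q^\gamma|
\le CA^{1/4}\sqrt{bL\log|\mathcal G|}\le CLA^{-1/4}\sqrt{\log A}.
$$
A thermal average is bounded by this maximum, and (8) follows.

(b) Take two copies, and mark the second by primes. Suppose that a letter is displaced by at least $b$. Then either it belongs to some $I_i\triangle I_i'$, or in one copy it lies among the fewer than $Ab$ uncovered bonds. Hence $K\mathcal P(b)$ is at most $2Ab$ plus the average of $\sum_i|I_i\triangle I_i'|$.

Use (10) to pass to the coarse paths, apply (R2), and use (10) again to return to the charges. This bounds the average by $CL\eta^{1/2}$ plus $C$ times the average of $|Q-Q'|^2$. The latter equals $2\,\mathbb E\sum_i\mathrm{Var}\,Q_i$. ∎

We next relate the variance to a response. Let $E_a$ be the energies of the block and $w_a$ their Gibbs weights. For $O=Q_i-\langle Q_i\rangle$, define the Duhamel variance
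$$
(Q_i;Q_i)=\sum_{a,a'}|O_{aa'}|^2\ell_{aa'},\qquad 
\ell_{aa'}=\frac{w_a-w_{a'}}{\log w_a-\log w_{a'}},
$$
with $\ell_{aa'}=w_a$ when the weights coincide. First-order perturbation theory gives
$$
\sum_{x\in B_i}\frac{\partial\langle Q_i\rangle}{\partial\mu_x}=-\frac{\beta W}{2}(Q_i;Q_i). \tag{11}
$$

We also need a simple form of the Falk–Bruch inequality [15]. With $z=\beta(E_{a'}-E_a)/2$ we have
$$\tfrac12(w_a+w_{a'})=\ell_{aa'}\,z\coth z\le\ell_{aa'}(1+|z|).$$
Only the two hops at the ends of $B_i$ fail to commute with $Q_i$, so
$$
\sum_{a,a'}|O_{aa'}|^2\ell_{aa'}z^2=\frac\beta4\langle[Q_i,[H,Q_i]]\rangle\le2|\beta|t .
$$
The Cauchy–Schwarz inequality now yields
$$
\mathrm{Var}\,Q_i\le(Q_i;Q_i)+\sqrt{2|\beta|t\,(Q_i;Q_i)}\le(1+|\beta|t)(Q_i;Q_i)+\tfrac12. \tag{12}
$$

### B. Proof of Theorem 1

By Lemma 1 we may assume that the pattern is regular. Take $\varphi=-p'/p$, which has mean zero. Integrating by parts in each field and using (11),
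$$
\mathbb E\langle G\cdot Q\rangle=-\frac{\beta W}2\,\mathbb E\sum_i(Q_i;Q_i).
$$
Equations (8), (12) and (9) then give
$$
\frac1L\,\mathbb E\sum_i\mathrm{Var}\,Q_i\le C\Lambda\eta^{1/5},\qquad \mathcal P(b)\le C\Lambda\eta^{1/5}. \tag{13}
$$
It remains to find a scale at which few supercells are rough.

Suppose first that $r\le K^{1/10}$. Let $A$ be the largest integer with $A^{A^5+1}\le r$, so that $A\ge c(\log r)^{1/6}$. We may assume $A\ge4$, since otherwise (5) is trivial.

Partition the bonds into consecutive intervals of length $A^m$, keeping the remainder as one further interval. These partitions are nested as $m$ grows. Let $f_m(x)$ be the density of letters in the interval containing bond $x$. The differences $f_m-f_{m+1}$ are mutually orthogonal, so every Fock state satisfies
$$
\sum_{m=1}^{A^5}\|f_m-f_{m+1}\|_2^2\le L .
$$
Hence some $m\le A^5$, independent of the realization of the fields, has
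$$\mathbb E\langle\|f_m-f_{m+1}\|_2^2\rangle\le LA^{-5}.$$

Choose $b=A^m$ and $g=A^{m-1}$. Within a supercell, the deviation of $k$ from its linear interpolation is a partial sum of $f_m-f_{m+1}$. A rough supercell therefore contributes more than $g^2/(Ab)=bA^{-3}$ to the squared norm. There are at least $L/(2Ab)$ supercells, so
$$
\theta\le LA^{-5}\cdot\frac{A^3}{b}\cdot\frac{2Ab}{L}=\frac2A .
$$
Thus $\eta\le3/A$. Since $b\le r$, Eq. (13) proves (5).

For $K^{1/10}<r\le L$, use monotonicity of $\mathcal P$ and enlarge $C$. The operator $H_0$ entered only through the double commutator in (12), which proves the last statement. ∎

### C. Eigenstates and dynamics

We use $\tau$ for time, and consider a regular block in the setting of Theorem 1.

**Corollary.** Let $2\le r\le L$ and $\epsilon=C\Lambda(\log r)^{-1/30}$.

(a) There are field-dependent positions $x_j^*$ with the following properties. Let $\hat{\mathcal D}$ be the fraction of letters with $\mathrm{dist}(x_j,x_j^*)\ge r$.

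- An eigenstate drawn with its Gibbs weight has $\langle E|\hat{\mathcal D}|E\rangle\le\sqrt\epsilon$ with probability at least $1-\sqrt\epsilon$, over fields and eigenstates.
- If an initial state satisfies $\rho_0\le\Gamma\rho$ for a constant $\Gamma$, then
$$\mathbb E\sup_\tau\mathrm{Tr}\big[\rho_0(\tau)\hat{\mathcal D}\big]\le\Gamma\epsilon .$$
This also holds under any quantum channels on the block that leave $\rho$ invariant, such as those of a pattern-preserving heat bath.

(b) For $r\ge r_0(\delta)$ there is a cell size $b$ with $c(\log r)^{1/6}\le b\le r$ such that the charge correlation $\Pi_b(\tau)=L^{-1}\sum_i\mathrm{Re}\langle Q_i(\tau)Q_i\rangle$ satisfies
$$
\mathbb E\,\Pi_b(0)\ge c,\qquad \mathbb E\sup_\tau|\Pi_b(\tau)-\Pi_b(0)|\le\epsilon. \tag{14}
$$

*Proof.* (a) In (2), replace the second copy by the Fock state that minimizes the average over the first. This gives $\mathbb E\langle\hat{\mathcal D}\rangle\le\mathcal P(r)$, and Markov's inequality gives the eigenstate statement. Each of the stated evolutions preserves the inequality $\rho_0\le\Gamma\rho$.

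(b) Take the scale $b$ of Sec. IV B. By stationarity and the Cauchy–Schwarz inequality,
$$|\Pi_b(\tau)-\Pi_b(0)|\le\frac2L\sum_i\mathrm{Var}\,Q_i ,$$
so (13) gives the second bound.

For the first, apply (R2) with $\gamma'\equiv0$. The coarse path of a Fock state covers at least $K/2$ labels, so $|Q^\gamma|^2\ge cL$ once $A$ is large. Equation (10) transfers this bound to $Q$. ∎

The function $\Pi_b$ is the density propagator of Ref. [5], summed over cells and taken at finite temperature. In a diffusive phase with positive compressibility it would lose a fixed fraction of its initial value for $\tau\gg b^2$, however large $b$ is. By (14), the fraction lost can be made arbitrarily small for all times, with $b$ bounded independently of $L$.

## V. Conclusion

Arbitrarily weak disorder pins the frozen pattern in almost every block with a finite density of movers, at every finite temperature. The bounds are uniform in system size and time. Charge localization at weak disorder is therefore not special to the one-mover blocks, and the diffusion reported for the largest block does not describe typical blocks at finite temperature.

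The result has definite limits.

- It is a statement about charge, not about full MBL. Energy may still be transported, and the level statistics may be those of random matrices.
- It does not apply at $\beta=0$, or to the two-domain pattern of the largest block. It thus does not contradict the numerics of Ref. [5].
- For the sharp box distribution, Theorem 2 averages over the chemical potential. It does not single out the central band or a prescribed mover density.

We have not optimized the exponents. The true tail of $\mathcal P(r)$, and the lifetime of pinning at finite interaction strength, remain open.

## Appendix

### A. Statistics of the patterns

We prove Lemma 1 using Samson's concentration inequality [16]. For the Markov chain in Lemma 1(a), and any convex function $f$ on $\mathbb R^K$ with Euclidean Lipschitz constant $\lambda$, it states that
$$
\mathrm{Prob}\big(|f(\sigma)-\mathbb E_\sigma f|>u\big)\le2e^{-cu^2/\lambda^2}. \tag{A1}
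$$
The constant $c$ depends only on an upper bound for $|1-2q|$. In particular, $\mathbb E_\sigma S(J)^4\le C|J|^2$ for $|J|\le K$.

*Property (R1).* Define
$$
V_h=\sum_{J'}(h/|J'|)^{1/2}S(J')^4,
$$
where $J'$ runs over the dyadic intervals in $(0,2K]$ of length at most $h$. An interval $J$ of length at most $h$ is a disjoint union of such intervals, with at most two of each length. Hölder's inequality gives
$$S(J)^4\le C\sum_{J'\subset J}(h/|J'|)^{1/2}S(J')^4 .$$
Thus $\sum_JS(J)^4\le CV_h$ for every disjoint family.

Summing over dyadic lengths gives $\mathbb E_\sigma V_h\le CKh$. The same summation shows that $V_h^{1/4}$, a seminorm of $\sigma$, has Lipschitz constant at most $C\sqrt h$. By (A1), $V_h\le CKh$ except with probability $2e^{-c\sqrt{K/h}}$.

*Property (R2).* For fixed $\gamma,\gamma'$, write $Q^\gamma-Q^{\gamma'}=U\sigma$. The squared Hilbert–Schmidt norm of the matrix $U$ is
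$$\Sigma=\sum_i|I_i^\gamma\triangle I_i^{\gamma'}| .$$
Each path covers each label at most twice, by intervals of length at most $b$, so $\|U\|\le C\sqrt b$.

The covariance matrix $(1-2q)^{|j-j'|}$ of $\sigma$ is bounded below by a positive constant. Hence $\mathbb E_\sigma|U\sigma|^2\ge c\Sigma$. By (A1), the variance of $|U\sigma|$ is at most $Cb$, and
$$c\Sigma\le(|U\sigma|+u)^2+Cb$$
except with probability $2e^{-cu^2/b}$.

Choose $u^2=C'nb(\log A)/A$ with $C'$ large. By (4), this inequality holds for all pairs of paths except with probability $e^{-n/A}\le e^{-K^{9/10}/2}$.

There are only polynomially many choices of $h,A,g,n$, and periodic words have exponentially small probability. A union bound proves part (a).

*Conditioning.* For part (b), take $q=2D/K=1-4M/L$. There are $(K/D)\binom{K/2-1}{D-1}^2$ words with zero sum and $2D$ cyclic sign changes. Each has probability within constant factors of $q^{2D}(1-q)^{K-2D}$. Since $D$ is the mode of the binomial distribution with parameters $K/2$ and $q$, their total probability is at least $cK^{-2}$.

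The irregular words therefore make up a fraction at most $CK^2e^{-K^{2/5}}$ of these words. Each word corresponds to the same number of Fock states with a marked first letter, and passing from words to blocks costs at most a factor $CK$. ∎

### B. The box distribution

We prove Theorem 2. Constants may now depend on $q,\beta,W,t$ and $\mathcal J$. The straightness estimate adapts a coarse-graining method from percolation and sequence alignment [17].

*Step 1: free-energy bounds.* Consider an open segment with $h$ letters and $m$ movers, bounded by frozen letters. Its dimension is $d=\binom{h+m-1}{m}$, and
$$
\log d\le\mathbb E\log Z\le\log d+2|\beta|t\min(h,m)+C\sqrt{(h+m)\log d}. \tag{B1}
$$
The lower bound is Jensen's inequality. The upper bound combines the norm of the hopping with Hoeffding's bound on the largest of $d$ potential energies. The same estimate holds for the ring, with $h=K$ and $d$ multiplied by $L/2$.

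The upper bound is sublinear in $m$ when $m/h$ is large. Uniformly for $\nu$ near $\mathcal J$, it follows that
$$\mathbb E\log Z+\nu m\le Ch-cm, \tag{B2}$$
so every maximizer has $m\le Ch$.

For large $K$, the upper bound divided by $K$ tends to zero with $M/K$. The lower bound shows that $\mathbb E\log Z+\nu M\ge cK$ at a suitable small fixed density. Hence $cK\le M(\nu)\le CK$.

*Step 2: mover numbers in groups of letters.* Let $h\le K^{1/10}$ be a large power of two. Divide the letters into $K/h$ consecutive groups, with mover numbers $M_u$. Deleting the hops of letters $h,2h,\dots,K$ changes $H$ by at most $2tK/h$ in norm. For fixed $x_K$ and $(M_u)$, the resulting partition function is a product $\prod_uZ_u(M_u)$ over disjoint segments.

Put
$$a_u(m)=\mathbb E\log Z_u(m),\qquad \psi_u(\nu)=\max_m[a_u(m)+\nu m],$$
and let $m_u^*$ be the smallest maximizer. Comparing $M(\nu)$ with $\sum_um_u^*$ and keeping a single term of the partition function gives
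$$
\mathbb E\log Z+\nu M(\nu)\ge\sum_u\psi_u(\nu)-CK/h. \tag{B3}
$$

For an upper bound, set $\lambda=h^{-1/4}$, $s=h^{-1/2}$ and $\Phi=\lambda\sum_u|M_u-m_u^*|$. One field changes $\log Z_u$ by at most $2|\beta|W$. The bounded-differences inequality therefore gives
$$\mathbb EZ_u(m)^s\le e^{sa_u(m)+Cs^2(h+m)} .$$
For positive random variables $Y_\alpha$ we have $\mathbb E\log\sum_\alpha Y_\alpha\le s^{-1}\log\sum_\alpha\mathbb EY_\alpha^s$. Using the independence of the segments and dropping the constraint on $\sum_uM_u$,
$$
\begin{aligned}
\mathbb E\log\mathrm{Tr}\,e^{-\beta H+\Phi}+\nu M(\nu)
&\le \frac{CK}h+\frac{\log L}{s}+\frac1s\sum_u\log\sum_m e^{s[a_u(m)+\nu m+\lambda|m-m_u^*|]+Cs^2(h+m)}\\
&\le\sum_u\big[\psi_u(\nu+\lambda)+\psi_u(\nu-\lambda)-\psi_u(\nu)\big]+CKh^{-1/2}\log h .
\end{aligned}\tag{B4}
$$
In the second line, (B2) bounds the sum over $m$ by $Ch$ times the largest value of $e^{s[\cdots]}$. The maximum of the bracket is the larger of $\psi_u(\nu\pm\lambda)\mp\lambda m_u^*$, and both of these are at least $\psi_u(\nu)$.

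Convexity gives $\langle\Phi\rangle\le\log\mathrm{Tr}\,e^{-\beta H+\Phi}-\log Z$, so we can subtract (B3) from (B4). Each $\psi_u$ is convex with slope in $[0,Ch]$. Its second difference thus integrates over $\mathcal J$ to at most $C\lambda^2h$. We obtain
$$
\int_{\mathcal J}d\nu\;\mathbb E\Big\langle\sum_u|M_u-m_u^*|\Big\rangle\le CKh^{-1/4}\log h\le CKh^{-1/5}. \tag{B5}
$$

*Step 3: rough supercells are rare.* The exchange of particles and holes, combined with $\mu\to-\mu$, shows that $a_u$ depends only on the sign changes in group $u$. Consider the length that group $u$ would have with $m_u^*$ movers. For $u\ge2$ these lengths are independent and identically distributed in $[h,Ch]$. Write their mean as $h/v$, where $c\le v\le1$.

Join $h$ consecutive groups into a *window* of $h^2$ letters. Let $\Delta_w$ be the absolute difference between the actual length of window $w$ and $h^2/v$. Equation (B5) and the variance bound for independent sums give
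$$
\int_{\mathcal J}d\nu\;\mathbb E_\sigma\mathbb E\Big\langle\sum_w\Delta_w\Big\rangle\le CKh^{-1/5}. \tag{B6}
$$

An interval of $y$ bonds contains $vy$ letters, up to an error $2h^2+\sum_w\Delta_w$, where the sum runs over the windows that it meets. Choose a large power of two $A$ with $A^{33}\le K^{1/10}$, and set
$$h=A^{15},\qquad g=A^{31},\qquad b=A^{32}.$$
Then $8h^2\le g$, so a supercell can be rough only if the windows it meets have $\sum_w\Delta_w>g/4$.

Window $w$ meets at most $3+\Delta_w/(Ab)$ supercells. The number of rough supercells is therefore at most
$$
\sum_w\Big(3+\frac{\Delta_w}{Ab}\Big)\min\Big(1,\frac{4\Delta_w}g\Big)\le\frac{13}g\sum_w\Delta_w .
$$
There are at least $K/(2Ab)$ supercells, so (B6) yields
$$\int_{\mathcal J}d\nu\;\mathbb E_\sigma\,\eta\le CA^2h^{-1/5}+C/A\le C/A. \tag{B7}$$

*Step 4: replacing integration by parts.* For a regular pattern, define
$$
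f(z)=\sum_i\sum_{x\in B_i}\mathbb E\big[\langle Q_i\rangle\,\big|\,\mu_x=z\big].
$$
For the box distribution, (11) gives
$$f(1)-f(-1)=-\beta W\,\mathbb E\sum_i(Q_i;Q_i). \tag{B8}$$
Also $\mathbb E[\varphi(\mu)f(\mu)]=\mathbb E\langle G\cdot Q\rangle$, which is controlled by (8).

To reach the endpoints we use analyticity. By the Dyson expansion and Hölder's inequality for traces, a complex shift $\zeta$ of one field changes $\mathrm{Tr}[Oe^{-\beta H}]$ by at most $\|O\|Z(e^{|\beta W\zeta|}-1)$. Applying this to $O=1$ and $O=Q_i$ shows that $f$ is analytic for $|\mathrm{Im}\,z|<1/(2|\beta|W)$, with $|f|\le5Lb$ there. By Bernstein's approximation theorem, $f$ lies within $CLb\,e^{-cd}$ of a polynomial of degree $d$ on $[-1,1]$.

Let $\mathcal L_k$ be the Legendre polynomials, and take
$$\varphi=\sum_{k\le d,\ k\text{ odd}}2(2k+1)\mathcal L_k .$$
This function has mean zero and satisfies $\|\varphi\|_\infty\le Cd^2$. By orthogonality, $\mathbb E[\varphi Y]=Y(1)-Y(-1)$ for every polynomial $Y$ of degree at most $d$. Choosing $d=\lceil C\log b\rceil$ and applying (8),
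$$|f(1)-f(-1)|\le CL(\log b)^2\eta^{1/5}+L/b .$$
With (B8), (12) and (9), this gives $\mathcal P(b)\le C(\log b)^2\eta^{1/5}$.

Finally, average over $\nu$ and $\sigma$ using Jensen's inequality and (B7). Irregular patterns contribute at most $Ce^{-K^{2/5}}$. The result is $C(\log A)^2A^{-1/5}$.

For $r\le K^{1/11}$, take the largest power of two with $A^{32}\le r$, which gives the bound $Cr^{-1/200}$. Bounded values of $r$ are absorbed into $C$. Monotonicity extends the bound to all $r\le K$, with $\kappa=1/2200$. ∎
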